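\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\dtv}{d_{\textsc{tv}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\title{A short proof of cutoff for the Facilitated Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Massouli\'e proved that the worst mixing time of the supercritical Facilitated Exclusion Process (FEP) on a circle of $N$ sites is $\frac{1}{4\pi^2}N^2\log N+\mathcal O(N^2\log\log N)$. We give a short proof which uses no earlier estimate on the transience time or on the simple exclusion process. The transient phase is controlled by the range of one random walk, and the ergodic phase by one drift inequality for the square root of the area between two height functions. All particle numbers are treated at once. This also gives cutoff in the intermediate regime, where only pre-cutoff had been obtained.
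\end{abstract}

\section{Introduction}

In the Facilitated Exclusion Process (FEP) \cite{RPV,BM}, a particle may move to an adjacent empty site only if the site behind it is occupied. We consider this process on the circle $\T_N=\Z/N\Z$ with $K>N/2$ particles. Its evolution has two phases:
\begin{itemize}
\item a \emph{transient} phase, which lasts as long as two empty sites are adjacent;
\item an \emph{ergodic} phase, in which the empty sites stay isolated and the law of the process approaches the uniform measure on such configurations.
\end{itemize}

Ayre and Chleboun \cite{AC} found the order of the mixing time for a class of initial conditions. Erignoux and Massouli\'e \cite{EM} determined the length of the transient phase, by mapping the FEP to a Symmetric Simple Exclusion Process (SSEP) with traps. Massouli\'e \cite{M} then proved that the mixing time, maximised over $K$, has a cutoff at $\frac1{4\pi^2}N^2\log N$. Our purpose is to give a simple proof of this last result (Theorem \ref{th:main}).

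The proof in \cite{M} imports three substantial estimates. One is the transience time of \cite{EM}, obtained through couplings with a SSEP in contact with reservoirs. The other two come from Lacoin's work on the SSEP \cite{L}: a uniform bound on density fluctuations, and a bound on the merging time of two ordered height functions, proved by a multi-scale argument. In addition, \cite{M} studies the law of a tagged particle and gives a separate argument for $K$ near $N/2$ or $N$. Cutoff for the SSEP has recently been established on much more general graphs, by other methods \cite{Chen,HKS}. These results do not by themselves give the theorem, since they do not concern the transient phase, and since the SSEP attached to an ergodic FEP determines it only up to a rotation.

We keep the two-phase decomposition of \cite{M}, and replace the ingredients above by three observations.
\begin{enumerate}
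\item While the FEP is transient, more than $2K-N$ walkers of an underlying stirring process have yet to cover their circle. Markov's inequality then gives the sharp upper bound on the transience time.
\item Renumbering the particles shifts the mean of the height function by multiples of $N/K<2$. An exactly stationary FEP can therefore be numbered so that its mean height is within $1$ of any prescribed value. No information on a tagged particle or a current is needed.
\item Under a natural coupling, the area $A$ between two height functions is a supermartingale even if they cross. H\"older's inequality shows that the drift of $\sqrt A$ is negative enough to force merging in time $\mathcal O(K^2)$. The only input needed on the law out of equilibrium is the second moment of each Fourier coefficient.
\end{enumerate}
Besides Dynkin's formula and the lowest eigenvalue of a discrete segment, the only tool we quote is the Hausdorff--Young inequality.

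Several ideas are borrowed. The SSEP with traps, the description of its particles as labelled random walks, and the use of a single deep trap for the lower bound come from \cite{EM}. The height function of the FEP appears in \cite{AC,M}. The marking bijection in Lemma \ref{lem:stretch} and the use of a rotation-invariant test in the lower bound are from \cite{M}. Waiting for the height function to flatten, and then running independent clocks wherever two copies disagree, is the strategy of \cite{L}. Our eigenfunction computations follow Wilson \cite{W}. Martingale arguments for the $L^1$ distance between two interfaces are also known for the stochastic heat equation \cite{Mu,FP}.

A few more lines show that the durations of the two phases add up (Theorem \ref{th:K}). This answers a question of \cite{M} on the regime $2K-N=N^{\alpha+o(1)}$, $0<\alpha<1$. We do not remove the factor $\log\log N$ from the window. In our proof it comes only from the transient phase.

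\subsection*{Notation and conventions}
\begin{itemize}
\item Throughout, $N/2<K<N$, and
\[
S=2K-N,\qquad P=\min(S,N-K)=\min(S,K-S)\ge1 .
\]
\item Constants $C$ are absolute, and constants $C_\eps$ depend only on $\eps$. Both may change from line to line.
\item We write $\Delta f_k=f_{k-1}+f_{k+1}-2f_k$. For $f$ defined on $\T_K$, we set $\bar f=\frac1K\sum_kf_k$ and $\|f\|_p=(\frac1K\sum_k|f_k|^p)^{1/p}$.
\item For real $L\ge1$, let $\mu_L=4\sin^2(\frac{\pi}{2L})$. The inequalities $2y/\pi\le\sin y\le y\le\tan y$ give
\begin{equation}\label{eq:mu}
\mu_L\ge\frac4{L^2},\qquad \frac{L^2}{\pi^2}\le\frac1{\mu_L}\le\frac{L^2}{\pi^2}+\frac14 .
\end{equation}
The rates governing the two phases will be $\mu=\mu_K$ and $\lambda=\mu_{K/2}\ge\mu$.
\end{itemize}

\section{Model and results}

The FEP is the Markov chain $(\eta(t))_{t\ge0}$ on $\Gamma_{N,K}=\{\eta\in\{0,1\}^{\T_N}:\sum_x\eta_x=K\}$ in which, on any three consecutive sites, each of the moves
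\[
110\to101,\qquad 011\to101
\]
occurs at rate $1$. A configuration is \emph{ergodic} if it has no two adjacent empty sites, and \emph{transient} otherwise. The set $\cE_{N,K}$ of ergodic configurations is stable under the dynamics, and inside it every move can be undone at rate $1$. The uniform law $\nu$ on $\cE_{N,K}$ is therefore invariant. The mixing time is
\[
\tau_{N,K}(\eps)=\inf\Big\{t\ge0:\max_{\eta\in\Gamma_{N,K}}\dtv\big(\PP_\eta(\eta(t)\in\cdot),\nu\big)\le\eps\Big\}.
\]
One speaks of \emph{cutoff} when its leading order as $N\to\infty$ is the same for all $\eps\in(0,1)$. The following is the main theorem of \cite{M}.

\begin{theorem}[Cutoff for the worst mixing time]\label{th:main}
For all $\eps\in(0,1)$ and $N\ge3$,
\[
\Big|\max_{N/2<K<N}\tau_{N,K}(\eps)-\frac1{4\pi^2}N^2\log N\Big|\le C_\eps N^2\log\log N .
\]
\end{theorem}

We deduce it from an estimate valid for each $K$. Set
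\[
t^\star_{N,K}=\frac{K^2}{\pi^2}\log\frac KS+\frac{K^2}{8\pi^2}\log P .
\]

\begin{theorem}[Mixing time as a function of $K$]\label{th:K}
For all $\eps\in(0,1)$ and $N/2<K<N$,
\[
-C_\eps K^2\le\tau_{N,K}(\eps)-t^\star_{N,K}\le\frac{K^2}{\pi^2}\log\Big(1+\log\frac KS\Big)+C_\eps K^2 .
\]
In particular, there is cutoff along every sequence $K=K(N)$ such that $N-K\to\infty$.
\end{theorem}

\begin{remark}
Theorem \ref{th:K} contains the three estimates of \cite[Theorem 2.2]{M}. When $\log S/\log K\to\alpha\in(0,1)$, it shows that $\tau_{N,K}(\eps)/(K^2\log K)$ converges to $\frac{1-\alpha}{\pi^2}+\frac{\alpha}{8\pi^2}$, which is the upper bound found there.
\end{remark}

\section{Structure of the proof}

The case $K=2$ is that of one empty site performing a random walk on $\T_3$, and is absorbed in the constants. In the next three statements and in their proofs, $K\ge3$ and $\eps\in(0,1)$.

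\begin{proposition}[Upper bound, transient phase]\label{prop:tr}
For all $\eta\in\Gamma_{N,K}$, we have $\PP_\eta(\eta(t)\notin\cE_{N,K})\le\eps$ as soon as
\[
t\ge\frac{K^2}{\pi^2}\log\frac KS+\frac{K^2}{\pi^2}\log\Big(1+\log\frac KS\Big)+C_\eps K^2 .
\]
\end{proposition}

\begin{proposition}[Upper bound, ergodic phase]\label{prop:erg}
For all $\eta\in\cE_{N,K}$, we have $\dtv(\PP_\eta(\eta(t)\in\cdot),\nu)\le\eps$ as soon as $t\ge\frac{K^2}{8\pi^2}\log P+C_\eps K^2$.
\end{proposition}

\begin{proposition}[Lower bound]\label{prop:lb}
We have $\tau_{N,K}(\eps)\ge t^\star_{N,K}-C_\eps K^2$.
\end{proposition}

After some preparation in Section \ref{sec:map}, the upper bounds are proved in Section \ref{sec:ub} and the lower bound in Section \ref{sec:lb}.

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:K}]
Propositions \ref{prop:tr} and \ref{prop:erg}, applied with $\eps/2$ and combined through the Markov property, give the upper bound of Theorem \ref{th:K}. The lower bound is Proposition \ref{prop:lb}. Since $KP/S\ge N-K$, the ratio $w=t^\star_{N,K}/K^2$ is at least $\frac1{8\pi^2}\log(N-K)$. The errors divided by $K^2$ are at most $\log(1+\pi^2w)+C_\eps$, so there is cutoff when $N-K\to\infty$.

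For Theorem \ref{th:main}, it remains to maximise $t^\star_{N,K}$. We have $K^2=(N+S)^2/4\le N^2/4+NS$ and $S\log(N/S)\le N$. Hence, for every $K$,
\[
t^\star_{N,K}\le\frac{N^2}{4\pi^2}\log\frac NS+\frac{N^2}{\pi^2}+\frac{N^2}{8\pi^2}\log S\le\frac{N^2}{4\pi^2}\log N+\frac{N^2}{\pi^2}.
\]
For $K=\lfloor N/2\rfloor+1$ we have $S\le2$, so that $t^\star_{N,K}\ge\frac{N^2}{4\pi^2}\log\frac N4$.
\end{proof}

\section{The mapping to the gaps}\label{sec:map}

\paragraph{Static mapping}
A \emph{labelling} of $\eta\in\Gamma_{N,K}$ is an increasing enumeration $(x_k)_{k\in\Z}$ of the integers whose class modulo $N$ is occupied. It satisfies $x_{k+K}=x_k+N$, it determines $\eta$, and it is unique up to a shift of the index. As in \cite{EM}, we encode the gaps by
\[
\xi_k=2-(x_{k+1}-x_k)\le1,\qquad\sigma_k=\un_{\{\xi_k=1\}},\qquad k\in\T_K .
\]
Then $\sum_k\xi_k=S$, and $\eta$ is ergodic if and only if $\xi=\sigma$. For integers $m\ne0$ with $-K/2<m\le K/2$, let
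\[
\varphi_m=\sum_{k\in\T_K}\xi_ke^{-2i\pi mk/K},\qquad \lambda_m=|e^{2i\pi m/K}-1|^2=\mu_{K/(2|m|)}\ge\lambda .
\]
The modulus $|\varphi_m|$ does not depend on the labelling, so it is a function of $\eta$.

\paragraph{Dynamic mapping}
Particles keep their labels as they move. Particle $k$ can move if and only if exactly one of $\xi_{k-1},\xi_k$ equals $1$. It then moves at rate $1$, which transfers one unit from that coordinate to the other. Writing $\cL$ for the generator of the chain under consideration, we get
\begin{equation}\label{eq:gen}
\cL\xi_k=\Delta\sigma_k .
\end{equation}
Each move changes $\varphi_m$ by a complex number of modulus $\sqrt{\lambda_m}$. The total rate of moves is at most
\begin{equation}\label{eq:rate}
2\min\Big(\sum_k\sigma_k,\;K-\sum_k\sigma_k\Big).
\end{equation}

The process $\xi$ can be built by stirring. Put one \emph{walker} on each site of $\T_K$, and swap the walkers at the two ends of each edge at rate $1$. Each walker performs a simple random walk, with rate $1$ in each direction. Initially the walker at $k$ is \emph{alive} if $\xi_k=1$ and dead otherwise, and site $k$ has \emph{depth} $\max(-\xi_k,0)$. A live walker who arrives at a site of positive depth dies, and the depth drops by one. Then
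\[
\un_{\{\text{the walker at $k$ is alive}\}}-(\text{depth of }k),\qquad k\in\T_K,
\]
has the same dynamics as $\xi$: a swap affects it only when exactly one of the two walkers is alive, and then one unit moves with that walker. Summing over $k$, the number of live walkers is $S$ plus the total depth.

\paragraph{Two standard facts}
For an integer $L\ge2$, the lowest eigenvalue of $-\Delta$ on $\{1,\dots,L-1\}$ with zero boundary values is $\mu_L$. So for the simple random walk $X$ on $\Z$ started at $0$,
\begin{equation}\label{eq:surv}
\sum_{y=1}^{L-1}\PP\big(0<y+X(s)<L\text{ for all }s\le t\big)=\langle\un,e^{t\Delta}\un\rangle\le Le^{-\mu_Lt}.
\end{equation}
Next, let $Y$ be a finite Markov chain with rates $c(y,y')$, let $f$ be a complex function, and set $Qf(y)=\sum_{y'}c(y,y')|f(y')-f(y)|^2$. Dynkin's martingale for $e^{\kappa s}f(Y(s))$ gives, for $\kappa>0$,
\begin{equation}\label{eq:dyn}
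\begin{gathered}
f(Y(t))=e^{-\kappa t}f(Y(0))+\int_0^te^{-\kappa(t-s)}(\cL f+\kappa f)(Y(s))\,ds+M_t,\\
\E M_t=0,\qquad\E|M_t|^2=\int_0^te^{-2\kappa(t-s)}\,\E\, Qf(Y(s))\,ds .
\end{gathered}
\end{equation}

\begin{lemma}[Fourier coefficients]\label{lem:four}
For $\eta\in\cE_{N,K}$ and $t\ge0$, we have $\E_\eta|\varphi_m(t)|^2\le P^2e^{-2\lambda t}+P$. Moreover, $\E_\nu|\varphi_m|^2\le P$.
\end{lemma}

\begin{proof}
In the ergodic phase, \eqref{eq:gen} gives $\cL\varphi_m=-\lambda_m\varphi_m$, and \eqref{eq:rate} gives $Q\varphi_m\le2P\lambda_m$. Also $|\varphi_m|\le P$, because replacing $\xi$ by $1-\xi$ only changes the sign of $\varphi_m$. Apply \eqref{eq:dyn} with $\kappa=\lambda_m$. For the second claim, average over $\eta\sim\nu$ and let $t\to\infty$.
\end{proof}

\section{Proof of the upper bound}\label{sec:ub}

\subsection{Leaving the transient phase}

\begin{proof}[Proof of Proposition \ref{prop:tr}]
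If $\eta(t)$ is transient, some site has had positive depth throughout $[0,t]$. More than $S$ walkers are then alive at time $t$, and none of them has visited this site. Let $q(t)$ be the probability that a simple random walk has not covered $\T_K$ by time $t$. By Markov's inequality,
\begin{equation}\label{eq:cover}
\PP_\eta(\eta(t)\notin\cE_{N,K})\le\frac KS\,q(t).
\end{equation}

Set $b=1+\log(K/S)\in[1,K]$ and $L=K+\lfloor K/b\rfloor\le2K$. If the walk has not covered $\T_K$, its lift to $\Z$ has visited an interval of at most $K-1$ sites. At least $L-K+1\ge K/b$ translates of this interval lie in $\{1,\dots,L-1\}$. The left side of \eqref{eq:surv} is thus at least $q(t)K/b$, which gives $q(t)\le2be^{-\mu_Lt}$.

The right side of \eqref{eq:cover} is therefore at most $\eps$ when
\[
t\ge\frac1{\mu_L}\Big(\log\frac KS+\log b+\log\frac2\eps\Big).
\]
By \eqref{eq:mu}, $1/\mu_L\le K^2/\pi^2+K^2/b$. The bracket is at most $2b+\log(2/\eps)$, so the term $K^2/b$ contributes at most $C_\eps K^2$.
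\end{proof}

\subsection{The height function}

In the rest of this section all configurations are ergodic. Then $\Delta x_k=\xi_{k-1}-\xi_k\in\{-1,0,1\}$, and the dynamics consists in \emph{updating} each $k\in\T_K$ at rate $1$ by the rule
\[
x_k\longleftarrow x_k+\Delta x_k ,
\]
applied to all indices congruent to $k$ modulo $K$.

The \emph{height function} $h_k=x_k-kN/K$ is $K$-periodic, and we measure its fluctuations by $V=\|h-\bar h\|_4$. We call $k$ a \emph{corner} of $x$ if $\Delta x_k\ne0$. Corners exist because $0<S<K$. If $a<a'$ are consecutive corners, we call $[a,a')$ a \emph{stretch}, and we set $\ell_k=a'-a$ for $k\in[a,a')$. Thus stretches are the maximal intervals on which $\xi$ is constant.

Replacing $(x_k)$ by $(x_{k+1})$ adds $N/K$ to $\bar h$, and leaves $V$ and $\|\ell\|_8$ unchanged. These last two quantities are therefore functions of $\eta$.

\begin{lemma}[Size of the height function]\label{lem:V}
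Let $t_1=\frac1{2\lambda}\log P$. For $\eta\in\cE_{N,K}$ and $t\ge t_1$, we have $\E_\eta V(\eta(t))\le C\sqrt P$. Moreover, $\E_\nu V\le C\sqrt P$.
\end{lemma}

\begin{proof}
The Hausdorff--Young inequality on $\T_K$ states that $\|f\|_4^{4/3}\le\sum_{m\in\T_K}|\hat f_m|^{4/3}$, where $\hat f_m=\frac1K\sum_kf_ke^{-2i\pi mk/K}$. Since $h_{k+1}-h_k=S/K-\xi_k$, we have for $m\neq0$, by \eqref{eq:mu},
\[
|\hat h_m|=\frac{|\varphi_m|}{K\sqrt{\lambda_m}}\le\frac{|\varphi_m|}{4|m|}.
\]
In both cases of the statement, $\E|\varphi_m|^2\le2P$ by Lemma \ref{lem:four}. Using Jensen's inequality twice,
\[
(\E V)^{4/3}\le\E V^{4/3}\le(2P)^{2/3}\sum_{m\ne0}(4|m|)^{-4/3}\le CP^{2/3}.\qedhere
\]
\end{proof}

\begin{lemma}[Stretches at equilibrium]\label{lem:stretch}
We have $\E_\nu\|\ell\|_8\le CK/P$.
\end{lemma}

\begin{proof}
Take $\eta\sim\nu$ and give the label $0$ to a uniformly chosen particle. An ergodic configuration with a marked particle is the same thing as a position in $\T_N$ together with a word $\xi\in\{0,1\}^{\T_K}$ of sum $S$. Hence $\xi$ is uniform among these words, and $n$ given coordinates are all equal with probability at most $(S/K)^n+(1-S/K)^n\le2e^{-nP/K}$. If $\ell_k\ge2n$, then $n<K$, and $\xi$ is constant on the $n$ sites starting at $k$ or on the $n$ sites ending at $k$. So $\PP(\ell_k\ge2n)\le4e^{-nP/K}$ for all $n\geq1$, and $\E\ell_k^8\le C(K/P)^8$. Average over $k$ and use Jensen's inequality.
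\end{proof}

\subsection{Coupling with equilibrium}

For two labelled ergodic configurations $x$ and $x'$, the difference $u=x-x'=h-h'$ is an integer-valued function on $\T_K$. Primes will refer to $x'$. Define
\[
A=\sum_{k\in\T_K}|u_k|,\qquad R=\#\{k\in\T_K:u_k\ne0\text{ and $k$ is a corner of $x$ or of $x'$}\}.
\]
The following deterministic inequality takes the place of the multi-scale argument of \cite{L}.

\begin{lemma}[Area and corners]\label{lem:area}
We have $A^{3/2}\le2R\,K^{1/2}\,\|\ell'\|_8\,\|u\|_4^{3/2}$.
\end{lemma}

\begin{proof}
Let $[a,a')$ be a stretch of $x'$ on which $u$ does not vanish identically, and let $j$ be the leftmost maximiser of $|u|$ on $[a,a']$. If $j$ is an endpoint, it is a corner of $x'$. Otherwise $|u_{j-1}|+|u_{j+1}|<2|u_j|$, so $\Delta x_j=\Delta u_j\ne0$ and $j$ is a corner of $x$. In both cases $j$ is counted by $R$. Modulo $K$, each $j$ arises from at most two stretches, so there are at most $2R$ such stretches. The sum of $1/\ell'_k$ over a stretch is $1$, and therefore
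\[
\sum_{k:\,u_k\ne0}\frac1{\ell'_k}\le2R .
\]
H\"older's inequality with exponents $\frac32,12,4$ now gives
\[
A=\sum_{k:\,u_k\ne0}(\ell'_k)^{-2/3}\,(\ell'_k)^{2/3}\,|u_k|\le(2R)^{2/3}\big(K\|\ell'\|_8^8\big)^{1/12}\big(K\|u\|_4^4\big)^{1/4}.
\]
Raise both sides to the power $3/2$.
\end{proof}

We couple the two dynamics as follows. \emph{If $u_k=0$, the index $k$ is updated simultaneously in $x$ and $x'$, at rate $1$. If $u_k\ne0$, it is updated in $x$ and in $x'$ independently, each at rate $1$.} Each copy is a FEP, and the set $\{A=0\}$ is absorbing. The rates and the jumps of $A$ are bounded, so Dynkin's formula applies to $A$ and to $\sqrt A$.

\begin{lemma}[Drift of the area]\label{lem:drift}
Under this coupling $\cL A\le0$. If $A>0$, then
\[
\cL\sqrt A\le-\frac{R}{18A^{3/2}}\le-\frac1{36\,K^{1/2}\,\|\ell'\|_8\,\|u\|_4^{3/2}} .
\]
\end{lemma}

\begin{proof}
If $u_k=0$, the common update turns $u_k$ into $u_{k-1}+u_{k+1}$, so $\cL|u_k|=|u_{k-1}+u_{k+1}|$. If $u_k\ne0$, the two updates add $\Delta x_k$ and $-\Delta x'_k$ to $u_k$. Both lie in $\{-1,0,1\}$, so $\cL|u_k|=\operatorname{sgn}(u_k)\Delta u_k$. In either case
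\[
\cL|u_k|\le|u_{k-1}|+|u_{k+1}|-2|u_k| ,
\]
and summing over $k$ gives $\cL A\le0$.

Suppose that $A\ge1$, and let $\tilde A$ be the area after an update. Then
\[
\sqrt{\tilde A}-\sqrt A=\frac{\tilde A-A}{2\sqrt A}-\frac{(\tilde A-A)^2}{2\sqrt A\,\big(\sqrt{\tilde A}+\sqrt A\big)^2}.
\]
Sum this over all possible updates. The first terms add up to $\cL A/(2\sqrt A)\le0$. The fraction being subtracted is nonnegative, and it is at least $1/(18A^{3/2})$ when $\tilde A=A\pm1$, which is the case for at least $R$ updates. This proves the first inequality, and the second is Lemma \ref{lem:area}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:erg}]
Run the FEP from $\eta\in\cE_{N,K}$ until time $t_1$, and let $x$ be a labelling of $\eta(t_1)$. Take an independent $\eta'\sim\nu$. Shifting its labels changes $\bar h'$ in steps of $N/K<2$, so it has a labelling $x'$ with $|\bar u|\le1$. Start the coupling from $(x,x')$. After a further time $s$, the two unlabelled configurations have laws $\PP_\eta(\eta(t_1+s)\in\cdot)$ and $\nu$. Since $V$, $V'$ and $\|\ell'\|_8$ do not depend on the labels, Lemmas \ref{lem:V} and \ref{lem:stretch} bound their expectations for every $s\ge0$.

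We always have $|\bar u|\le A/K\le\|u\|_4\le|\bar u|+V+V'$. At $s=0$ this gives $\E A(0)\le CK\sqrt P$. As $\cL A\le0$, it follows that for all $s\ge0$,
\begin{equation}\label{eq:apriori}
\E A(s)\le CK\sqrt P,\qquad\text{and hence}\qquad\E\|u(s)\|_4\le C\sqrt P .
\end{equation}
Let $B\ge1$. By Markov's inequality, the event
\[
\mathcal G_s=\big\{\|\ell'(s)\|_8\le BK/P,\ \|u(s)\|_4\le B\sqrt P\big\}
\]
has probability at least $1-C/B$. By Lemma \ref{lem:drift}, the drift of $\sqrt A$ is never positive, and on $\mathcal G_s\cap\{A(s)>0\}$ it is at most $-P^{1/4}/(36B^{5/2}K^{3/2})$. Dynkin's formula and \eqref{eq:apriori} then give, for all $T>0$,
\[
\int_0^T\PP\big(\mathcal G_s,\ A(s)>0\big)\,ds\le\frac{36B^{5/2}K^{3/2}}{P^{1/4}}\;\E\sqrt{A(0)}\le CB^{5/2}K^2 .
\]
Since $\{A=0\}$ is absorbing, the integrand is at least $\PP(A(T)>0)-C/B$. Thus
\[
\dtv\big(\PP_\eta(\eta(t_1+T)\in\cdot),\nu\big)\le\PP(A(T)>0)\le\frac CB+\frac{CB^{5/2}K^2}T .
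\]
Choose $B$ so that the first term is at most $\eps/2$. The second is then at most $\eps/2$ for $T\ge C_\eps K^2$. Finally, $t_1\le\frac{K^2}{8\pi^2}\log P+K^2$ by \eqref{eq:mu}.
\end{proof}

\section{Proof of the lower bound}\label{sec:lb}

We start the FEP from a single block of particles: $x_k=k$ for $1\le k\le K$. Then $\xi_k=1$ for $k\ne0$, and site $0$ has depth $N-K-1=K-1-S$. Let $D(t)$ be its depth at time $t$, and let $Z(t)$ be the number of walkers who have not visited $0$ during $[0,t]$. We have $Z(0)=K-1$. While $D>0$, each first visit to $0$ lowers both $D$ and $Z$ by one. Together with \eqref{eq:surv}, this gives
\begin{equation}\label{eq:DZ}
D(t)=\max(Z(t)-S,0),\qquad\E Z(t)\le Ke^{-\mu t}.
\end{equation}
In this section we set
\[
B=\frac{100}{1-\eps},\qquad t_0=\frac1\mu\max\Big(\log\frac K{BS},\,0\Big),\qquad t_2=t_0+\frac1\lambda\log\frac{\sqrt P}{4B}.
\]
By \eqref{eq:mu}, $t_2\ge t^\star_{N,K}-C_\eps K^2$, so it suffices to show that $\tau_{N,K}(\eps)\ge t_2$. We use without further comment that the distance to $\nu$ is nonincreasing in time.

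\begin{lemma}[Persistence of the trap]\label{lem:trap}
If $t_0>0$, then $\PP(D(t_0)\ge S)\ge1-80/B$. In all cases, $\tau_{N,K}(\eps)\ge t_0$.
\end{lemma}

\begin{proof}
For $0<k<K$, let $\omega_k$ be the indicator that the walker now at $k$ has not visited $0$. Then $\omega$ is a Markov chain with $\cL\omega_k=\Delta\omega_k$, where $\omega_0=\omega_K=0$. The function $F=\sum_k\omega_k\sin(\pi k/K)$ satisfies
\[
\cL F=-\mu F,\qquad QF\le2Z\,\frac{\pi^2}{K^2},\qquad F\le Z,\qquad F(0)\ge\sum_k\sin^2\frac{\pi k}K=\frac K2 .
\]
If $t_0>0$, then $Ke^{-\mu t_0}=BS$. By \eqref{eq:dyn}, \eqref{eq:DZ} and \eqref{eq:mu},
\[
\E F(t_0)\ge\frac{BS}2,\qquad\operatorname{Var}F(t_0)\le\frac{2\pi^2}{K^2}\int_0^{t_0}e^{-2\mu(t_0-s)}Ke^{-\mu s}\,ds\le\frac{2\pi^2}{K^2\mu}\,BS\le5BS .
\]
By Chebyshev's inequality, $Z(t_0)\ge F(t_0)\ge BS/4\ge2S$ with probability at least $1-80/B>\eps$. On this event $D(t_0)\ge S$, so $\eta(t_0)$ lies outside the support of $\nu$.
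\end{proof}

This lemma, with $K=\lfloor N/2\rfloor+1$, is all that Theorem \ref{th:main} requires. The remaining step adds the second term of $t^\star_{N,K}$.

\begin{proof}[Proof of Proposition \ref{prop:lb}]
By Lemma \ref{lem:trap} we may assume that $t_2>t_0$, and hence that $P\ge2$. Then
\begin{equation}\label{eq:Dt0}
\PP\big(D(t_0)\ge P/2\big)\ge1-80/B .
\end{equation}
Indeed, this follows from the lemma if $t_0>0$, and from $D(0)\ge P-1$ if $t_0=0$.

Let $G=-\operatorname{Re}\varphi_1$. Since $\sigma_k=\xi_k+D\un_{\{k=0\}}$, equation \eqref{eq:gen} gives $\cL G=-\lambda G+\lambda D$. Moreover $G(0)=D(0)+1$, and $D$ is nonnegative and nonincreasing. We apply \eqref{eq:dyn} with $\kappa=\lambda$, keeping only $s\le t_0$ in the integral:
\begin{equation}\label{eq:G}
G(t_2)\ge D(t_0)\Big(e^{-\lambda t_2}+\int_0^{t_0}\lambda e^{-\lambda(t_2-s)}ds\Big)+M_{t_2}=\frac{4B}{\sqrt P}\,D(t_0)+M_{t_2}.
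\end{equation}
By \eqref{eq:rate} and $\sum_k\sigma_k=S+D$, we have $QG\le2\lambda\min(S+Z,K-S)$. If $P=K-S$, this gives $\E M_{t_2}^2\le P$. If $P=S$, then \eqref{eq:DZ} and $\mu\le\lambda$ give
\[
\E M_{t_2}^2\le S+\frac{2\lambda}{2\lambda-\mu}\,Ke^{-\mu t_2}\le S+2BS\le3BP .
\]
In both cases $\PP(|M_{t_2}|\ge B\sqrt P)\le3/B$. With \eqref{eq:Dt0} and \eqref{eq:G}, we obtain
\[
\PP\big(|\varphi_1(t_2)|\ge B\sqrt P\big)\ge1-83/B .
\]
On the other hand, $|\varphi_1|$ is a function of the unlabelled configuration, and Lemma \ref{lem:four} gives $\nu(|\varphi_1|\ge B\sqrt P)\le1/B^2$. The distance to $\nu$ at time $t_2$ is thus at least $1-84/B>\eps$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{RPV} M.~Rossi, R.~Pastor-Satorras and A.~Vespignani. Universality class of absorbing phase transitions with a conserved field. \emph{Phys. Rev. Lett.} 85 (2000), 1803--1806.

\bibitem{BM} U.~Basu and P.~K.~Mohanty. Active--absorbing-state phase transition beyond directed percolation: a class of exactly solvable models. \emph{Phys. Rev. E} 79 (2009), 041143.

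\bibitem{AC} J.~Ayre and P.~Chleboun. Mixing times for the facilitated exclusion process. arXiv:2402.18999.

\bibitem{EM} C.~Erignoux and B.~Massouli\'e. Cutoff for the transience and mixing time of a SSEP with traps and consequences on the FEP. arXiv:2403.20010.

\bibitem{M} B.~Massouli\'e. Cutoff for the mixing time of the Facilitated Exclusion Process. arXiv:2412.04032.

\bibitem{L} H.~Lacoin. The simple exclusion process on the circle has a diffusive cutoff window. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017), 1402--1437.

\bibitem{Chen} J.~P.~Chen. Canonical local equilibrium and cutoff profiles for the symmetric exclusion process on discrete tori. arXiv:2609.10304.

\bibitem{HKS} J.~Hermon, G.~Kozma and J.~Salez. Universality of cutoff for the Exclusion Process. arXiv:2609.31187.

\bibitem{W} D.~B.~Wilson. Mixing times of lozenge tiling and card shuffling Markov chains. \emph{Ann. Appl. Probab.} 14 (2004), 274--325.

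\bibitem{Mu} C.~Mueller. Coupling and invariant measures for the heat equation with noise. \emph{Ann. Probab.} 21 (1993), 2189--2199.

\bibitem{FP} N.~Fournier and J.~Printems. Stability of the stochastic heat equation in $L^1([0,1])$. \emph{Electron. Commun. Probab.} 16 (2011), 337--352.

\end{thebibliography}

\end{document}
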